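\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\me}{\mathcal{M}(E)}
\newcommand{\mc}{\mathcal{M}_c(E)}
\newcommand{\cc}{C_c^+(E)}
\newcommand{\p}{\mathrm{P}}
\newcommand{\T}{\mathfrak{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title[An integral test for the strong law for superprocesses]{An integral test for the strong law of large numbers for supercritical superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
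We prove strong laws of large numbers for supercritical superprocesses whose mean semigroup is symmetric but need not have a principal eigenvalue. The branching may be non-local. Write the expected mass of a compact set as $\e^{\lambda t}u(t)$, and let $U(t)=\int_0^tu(s)\ud s$. If $u$ is doubling and $\int^\infty\ud t/(tU(t))<\infty$, then the mass divided by its expectation converges almost surely, and the limit is positive exactly on local survival. The test is exact: every doubling profile that fails it is the profile of a counterexample. For $u(t)\asymp1/t$ the law of large numbers always holds in $L^1$ but can fail almost surely. A second criterion gives the strong law for a large class of transient models.
\end{abstract}

\maketitle

\section{Introduction}

Does the mass that a supercritical superprocess puts on a compact set grow like its expectation? Engl\"ander and Turaev \cite{ET} obtained convergence in law of the ratio of the two for a class of superdiffusions. Almost sure convergence was then proved under various spectral hypotheses, for instance in \cite{CRW,EKW}, and Palau and Yang \cite{PY} extended it to general non-local branching mechanisms. The parallel theory for particle systems runs from Asmussen and Hering \cite{AH} through \cite{EHK} to the recent papers \cite{AD,BBC}. All these strong laws assume that the mean semigroup is \emph{$\lambda$-positive}, or product-critical. This means that it has left and right eigenfunctions with an integrable product, so that the expected local mass is asymptotically a constant multiple of $\e^{\lambda t}$.

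Many basic models are not $\lambda$-positive. Their expected local mass is $\e^{\lambda t}u(t)$ with $u(t)\to0$. In this regime strong laws have been obtained for particular models that admit explicit computations. Fourier methods apply when the model is translation invariant \cite{Wat,Bi,Wang,KR}, and Louidor and Saglietti \cite{LS} treated branching Brownian motion with drift and absorption. Engl\"ander \cite{E} proved convergence in probability for a class of superdiffusions. Jonckheere and Saglietti \cite{JS} characterized convergence in $L^2$ for particle systems with constant branching rate, given uniform asymptotics for the transition probabilities. We know of no general theorem on almost sure convergence of the mass divided by its mean beyond $\lambda$-positivity.

In this paper we prove such a theorem for the superprocesses of \cite{PY} with a symmetric mean semigroup, and we determine how far it extends. Apart from local regularity and a moment of order $p>1$, the hypothesis involves only the scalar function $u$. No eigenfunction, spectral gap or off-diagonal estimate at large times is assumed. Among doubling functions $u$, the strong law is guaranteed if and only if
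\begin{equation}\label{test}
\int_1^\infty\frac{\ud t}{t\,U(t)}<\infty,\qquad\text{where } U(t):=\int_0^tu(s)\,\ud s;
\end{equation}
see Theorems \ref{thm:slln} and \ref{thm:sharp}. For $u(t)\asymp t^{-\alpha}(\log t)^\beta$, this says that $\alpha<1$, or $\alpha=1$ and $\beta>0$. The $\lambda$-positive case is $\alpha=\beta=0$. The weak law holds in a strictly larger range (Theorem \ref{thm:wlln}). When \eqref{test} fails, some information beyond $u$ is indispensable. Theorem \ref{thm:transient} shows that a polynomial rate in the ratio limit theorem for the mean is enough. It covers cones, manifolds of nonnegative Ricci curvature and uniformly elliptic operators in divergence form.

As in \cite{AH}, we compare the mass at time $t$ with its conditional expectation at an earlier time. There are two main new steps. First, the randomness created after time $k$ is shown to be exponentially small in $k$, uniformly over the unit ball of $L^2$ (Proposition \ref{prop:L2}). Hence only the first $O(\log t)$ units of time matter. Second, we must control the mass that leaves a compact set during this period and whose descendants come back only at a time of order $t$. A first moment bound is too weak to reach \eqref{test}, and we compare two exponential martingales instead (Lemma \ref{lem:key}). The same mass produces the counterexamples. The classical tools we use are the Stroock--Varopoulos inequality \cite{CKS}, Nummelin's splitting \cite{Nu} and Orey's argument for ratio limits \cite{O}. The renewal point of view on branching processes is that of Nerman \cite{Ne}.

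Section \ref{sec:prelim} describes the model and the standing assumptions. Section \ref{sec:main} contains the main results and examples. Section \ref{sec:mart} develops the martingale estimates, and the main results are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Let $E$ be a locally compact separable metric space and $m$ a Radon measure on $E$ with full support. We write $\me$ for the finite Borel measures on $E$ and $\mc$ for the nonzero ones with compact support. The symbols $\mathcal B^+(E)$ and $\mathcal B_b^+(E)$ stand for the nonnegative and the bounded nonnegative Borel functions. The set $\cc$ consists of the nonnegative continuous functions with compact support, other than $0$. We put $\nu(f):=\int f\,\ud\nu$ and $(f,g):=\int fg\,\ud m$, and $\|\cdot\|_r$ is the norm of $L^r(E,m)$. The letters $c,C$ denote positive constants that may change from line to line. The relation $u\asymp v$ means that $c\le u(t)/v(t)\le C$ for large $t$.

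\subsection{Non-local branching superprocesses}

The spatial motion is an $m$-symmetric Hunt process on $E$ with semigroup $(P_t)$. As in \cite{Li,PY}, the branching mechanism is
\[
\psi(x,f)=a(x)f(x)+b(x)f(x)^2-\eta(x,f)+\int\big(\e^{-\nu(f)}-1+\nu(\{x\})f(x)\big)H(x,\ud\nu).
\]
Here $a$ and $b\ge0$ are bounded Borel functions, $\eta$ is a bounded kernel on $E$, and $H$ is a $\sigma$-finite kernel from $E$ to $\me\setminus\{0\}$ with
\[
\sup_{x\in E}\int\big(\nu(1)\wedge\nu(1)^2+\nu_x(1)\big)H(x,\ud\nu)<\infty,
\]
where $\nu_x$ is the restriction of $\nu$ to $E\setminus\{x\}$. Put $\phi(z):=\e^{-z}-1+z$ and
\[
\gamma(x,\ud y):=\eta(x,\ud y)+\int\nu_x(\ud y)H(x,\ud\nu),\qquad
\psi_0(f)(x):=b(x)f(x)^2+\int\phi(\nu(f))H(x,\ud\nu).
\]
Then $\psi(\cdot,f)=af-\gamma f+\psi_0(f)$, and $\psi_0$ is increasing on $\mathcal B_b^+(E)$.

The $(P_t,\psi)$-superprocess is the $\me$-valued Markov process $(X_t,\mathcal F_t,\p_\mu)$ determined by
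\[
\p_\mu\big[\e^{-X_t(f)}\big]=\e^{-\mu(V_tf)},\qquad V_tf=P_tf-\int_0^tP_s\psi(\cdot,V_{t-s}f)\,\ud s,\qquad f\in\mathcal B_b^+(E).
\]
We take a version with weakly right continuous paths \cite[Theorem 5.12]{Li}. The operators $V_t$ extend to $\mathcal B^+(E)$ by monotone convergence. They are increasing, and their L\'evy--Khintchine representation shows that
\begin{equation}\label{concave}
\theta\mapsto\theta^{-1}V_t(\theta f)\text{ is nonincreasing},\qquad V_t(f+g)\le V_tf+V_tg .
\end{equation}

\subsection{Mean semigroups and standing assumptions}

We have $\p_\mu[X_t(f)]=\mu(\T_tf)$, where the mean semigroup solves $\T_tf=P_tf+\int_0^tP_s(\gamma-a)\T_{t-s}f\,\ud s$. With $c_0:=\sup|a|+\sup\gamma1$, the semigroup $Q_t:=\e^{-c_0t}\T_t$ is sub-Markovian. By variation of constants (see \cite[Chapter 2]{Li}),
\begin{equation}\label{Delta}
0\le\Delta_tf:=\T_tf-V_tf=\int_0^t\T_s\psi_0(V_{t-s}f)\,\ud s\le\int_0^t\T_s\psi_0(\T_{t-s}f)\,\ud s .
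\end{equation}

The following four conditions are assumed throughout.
\begin{itemize}
\item[\textbf{(A1)}] The measure $m(\ud x)\gamma(x,\ud y)$ is symmetric.
\item[\textbf{(A2)}] For each compact $K$ with $m(K)>0$ there is $c_K>0$ such that
\[
c_K(\1_K,g)\le\T_1g(x)\le c_K^{-1}(\1_K,\T_2g),\qquad x\in K,\ g\in\mathcal B^+(E).
\]
\item[\textbf{(A3)}] $\sup_x\int_{\{\nu(1)>1\}}\nu(1)^pH(x,\ud\nu)<\infty$ for some $p\in(1,2]$.
\item[\textbf{(A4)}] $P_tf\to f$ uniformly as $t\downarrow0$, for every $f\in\cc$.
\end{itemize}
Condition (A1) is void for local branching. Condition (A2) combines irreducibility with a local Harnack inequality, and no uniformity in $K$ is required. It holds for every irreducible model on a countable set. It also holds for locally uniformly elliptic diffusions on a domain with local branching.

Since $\phi(z)\le z\wedge z^2$ for $z\ge0$, condition (A3) gives
\begin{equation}\label{psi0}
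\psi_0(g)\le C\theta^p\quad\text{and}\quad\psi_0(g)\le C(g+\gamma g)\qquad\text{whenever }0\le g\le\theta\le1 .
\end{equation}
For the second bound, use $\phi(\nu(g))\le g(x)(\nu(1)\wedge\nu(1)^2)+\nu_x(g)$.

By (A1), $(\T_t)$ is a strongly continuous symmetric semigroup on $L^2(E,m)$. Define $\lambda$ by $\|\T_t\|_{2\to2}=\e^{\lambda t}$. We assume \emph{supercriticality}, that is, $\lambda>0$. We do not assume that $\lambda$ is an eigenvalue. Put
\[
S_t:=\e^{-\lambda t}\T_t,\qquad Z_t:=\e^{-\lambda t}X_t .
\]
Fix any $f_0\in\cc$ and define the \emph{profile}
\[
u(t):=(f_0,S_tf_0),\qquad U(t):=\int_0^tu(s)\,\ud s.
\]
By the spectral theorem, $u$ is positive, nonincreasing and log-convex. In particular $u(t+1)\asymp u(t)$. Therefore (A2) gives
\[
\p_\mu[X_t(f)]\asymp\e^{\lambda t}u(t)\qquad\text{for all }\mu\in\mc,\ f\in\cc,
\]
and likewise $(\1_K,S_t\1_K)\asymp u(t)$ for compact $K$ with $m(K)>0$. We call $u$ \emph{doubling} if $u(2t)\asymp u(t)$. A doubling profile is bounded below by a negative power of $t$ for large $t$.

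If $K$ as in (A2) contains the support of $\mu\in\mc$, then (A2) and symmetry give
\begin{equation}\label{dens}
\mu\T_t(\ud y)\le C\,\T_{t+1}\1_K(y)\,m(\ud y),\qquad t\ge1 .
\end{equation}

\section{Main results and examples}\label{sec:main}

\subsection{Statements of the main results}

In all statements $\mu\in\mc$. The event of \emph{local survival} is
\[
\mathcal S:=\Big\{\limsup_{t\to\infty}X_t(f)>0\text{ for some }f\in\cc\Big\}.
\]
Call $h\in\mathcal B^+(E)$ \emph{invariant} if $S_th=h$ for all $t$. If also $\mu(h)<\infty$, then $Z_t(h)$ is a nonnegative martingale, and we write $W^h$ for its limit along rational times. The following fact is classical \cite[Chapter 5]{Nu}. We shall recall its proof, because the construction is used later.

\begin{proposition}\label{prop:h}
If $U(\infty)=\infty$, there is a strictly positive, locally bounded invariant function $h$. It is unique up to a constant factor.
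\end{proposition}

In general $h$ is neither bounded nor square integrable.

\begin{theorem}[Weak law of large numbers]\label{thm:wlln}
Suppose that $u$ is doubling and that
\begin{equation}\label{weaktest}
U(\infty)=\infty,\qquad\int_0^\infty\frac{u(t)}{U(\e^t)}\,\ud t<\infty .
\end{equation}
Then $\p_\mu[W^h]=\mu(h)$, and $\{W^h>0\}=\mathcal S$ up to a $\p_\mu$-null set. For every $f\in\cc$,
\begin{equation}\label{lln}
\lim_{t\to\infty}\frac{X_t(f)}{\p_\mu[X_t(f)]}=\frac{W^h}{\mu(h)}
\end{equation}
in $L^1(\p_\mu)$. Moreover, $\p_\mu[X_t(f)]/\p_\mu[X_t(g)]\to(f,h)/(g,h)$ for $f,g\in\cc$.
\end{theorem}

\begin{theorem}[Strong law of large numbers]\label{thm:slln}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $u$ is doubling and satisfies \eqref{test};
\item[(b)] $u(t)\ge t^{-\alpha}$ for some $\alpha<1$ and all large $t$.
\end{itemize}
Then all the conclusions of Theorem \ref{thm:wlln} hold. In addition, $\p_\mu$-almost surely, \eqref{lln} holds for all $f\in\cc$ simultaneously.
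\end{theorem}

\begin{theorem}[Exactness of the test]\label{thm:sharp}
Let $\lambda>0$. Let $v$ be a positive, nonincreasing, doubling function on $[0,\infty)$ such that $\int_1^\infty\big(t\int_0^tv(s)\ud s\big)^{-1}\ud t=\infty$. Then there is a superprocess on $E=\{0,1,2,\dots\}$ that satisfies {\rm(A1)--(A4)}, has growth rate $\lambda$ and profile $u\asymp v$, and for which, $\p_{\delta_0}$-almost surely,
\[
\liminf_{t\to\infty}\frac{X_t(\{0\})}{\p_{\delta_0}[X_t(\{0\})]}=0\qquad\text{or}\qquad\limsup_{t\to\infty}\frac{X_t(\{0\})}{\p_{\delta_0}[X_t(\{0\})]}=\infty .
\]
\end{theorem}

The profile $u(t)\asymp1/t$ satisfies \eqref{weaktest} but not \eqref{test}. Hence there is a superprocess with bounded jumps for which \eqref{lln} holds in $L^1$ but fails almost surely on local survival.

The last result does not require $U(\infty)=\infty$.

\begin{theorem}\label{thm:transient}
Let $v$ be a nonincreasing log-convex function on $[1,\infty)$ with $v(t)\ge ct^{-\alpha}$ for some $\alpha\in(0,\infty)$. Suppose that for each $f\in\cc$ there are $\kappa>0$, an invariant function $h_f$ with $0<\mu(h_f)<\infty$, and $R_f\in\mathcal B^+(E)$ such that
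\begin{equation}\label{rate}
\Big|\frac{S_tf}{v(t)}-h_f\Big|\le t^{-\kappa}R_f\quad(t\ge1),\qquad\limsup_{k\to\infty}\frac1k\log\mu(S_kR_f)\le0 .
\end{equation}
Then, for every $f\in\cc$, the limit \eqref{lln} holds with $h=h_f$, both $\p_\mu$-almost surely and in $L^1(\p_\mu)$. Moreover, $\{W^{h_f}>0\}=\mathcal S$ up to a null set.
\end{theorem}

\begin{remark}
The kernel $\gamma$ is allowed to be non-symmetric in \cite{PY}, and the test functions there need not have compact support. So our theorems do not formally contain those of \cite{PY}. Symmetry of the mean is essential to our method. The rest of the branching mechanism may depend on the position in an arbitrary way, subject to (A3). We do not know whether (A3) can be weakened to an $L\log L$ condition.
\end{remark}

\subsection{Examples}

In each example, (A3) is assumed.

\begin{example}\label{eg:rec}
Let the branching be local, with $a\equiv-\lambda$, so that $S_t=P_t$. Theorem \ref{thm:slln}(b) applies whenever the motion has spectral dimension less than $2$ and satisfies (A2) and (A4). This includes Brownian motion on the unbounded Sierpi\'nski gasket \cite{BP}. It also includes the rate one random walk on almost every realization of the incipient infinite cluster on a regular tree, where $u(t)=t^{-2/3+o(1)}$ by \cite{BK}. On a graph, a lower bound on the return probability to a single vertex is all that is needed.
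\end{example}

\begin{example}
Let the motion be Brownian motion on $\R^d$ and the branching be local, with $a=-\lambda-q$. Suppose that $q$ is smooth with compact support and that $\frac12\Delta+q$ is critical. This is the threshold at which a principal eigenvalue is about to emerge from the continuous spectrum. By \cite{M}, $u(t)\asymp t^{-1/2}$ for $d=3$ and $u(t)\asymp1/\log t$ for $d=4$. Neither model is $\lambda$-positive, and Theorem \ref{thm:slln} applies to both.
\end{example}

\begin{example}
Let the motion be Brownian motion on $\R$. Let $\gamma(x,\ud y)=(1+|x-y|)^{-1-\beta}\ud y$ with $1<\beta<2$, and let $a=\gamma1-\lambda$. Then $S_t$ is the convolution of the heat semigroup with a compound Poisson semigroup. Hence (A2) holds and $u(t)\asymp t^{-1/\beta}$. The strong law holds for all non-local mechanisms with these $a$ and $\gamma$, whether or not $b$ and $H$ are translation invariant.
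\end{example}

\begin{example}
Let the motion be a diffusion and the branching be local. Suppose that $h>0$ is invariant and that the diffusion with semigroup $h^{-1}S_t(h\,\cdot)$ satisfies the scale invariant parabolic Harnack inequality for a metric $d$. Let $\tilde p$ be its density with respect to $h^2m$. Fix $o\in E$ and put $v(t):=\tilde p(t,o,o)$, which is doubling and log-convex. The Gaussian bounds and H\"older estimates implied by the Harnack inequality \cite[Chapter 5]{SC} give, for some $\kappa>0$ and for $y$ in any fixed compact set,
\[
\Big|\frac{\tilde p(t,x,y)}{v(t)}-1\Big|\le Ct^{-\kappa}(1+d(o,x))^{2\kappa},\qquad x\in E,\ t\ge1 .
\]
Thus \eqref{rate} holds with $h_f=(f,h)h$ and $R_f=C(1+d(o,\cdot))^{2\kappa}h$, since $\mu(S_kR_f)=O(k^\kappa)$.

For constant $a$, Theorem \ref{thm:transient} therefore applies to uniformly elliptic operators in divergence form on $\R^d$ and to complete manifolds of nonnegative Ricci curvature. It applies to Brownian motion killed outside an unbounded inner uniform domain, such as a Lipschitz cone, by \cite{GS}. It also applies to Brownian motion on $(0,\infty)$ with constant drift and absorption at $0$, whose $h$-transform is the three-dimensional Bessel process. The last case is the superprocess analogue of \cite{LS}. In each case the whole range $\lambda>0$ is covered.
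\end{example}

\section{Martingale estimates for superprocesses}\label{sec:mart}

From now on we fix $\mu\in\mc$ and a compact set $K\supset\operatorname{supp}\mu$ with $m(K)>0$.

\subsection{Fluctuations after a given time}

\begin{lemma}\label{lem:max}
Let $0\le t_0<\dots<t_n$ and $w_1,\dots,w_n\in\mathcal B_b^+(E)$. Put $\delta_i:=t_i-t_{i-1}$ and $d_i:=X_{t_i}(w_i)-X_{t_{i-1}}(\T_{\delta_i}w_i)$. Then, with an absolute constant $C$,
\[
\p_\mu\Big(\max_{j\le n}|d_1+\dots+d_j|>1\Big)\le C\sum_{i=1}^n\mu\big(\T_{t_{i-1}}\Delta_{\delta_i}w_i\big).
\]
\end{lemma}

\begin{proof}
Let $D_i:=X_{t_{i-1}}(\Delta_{\delta_i}w_i)$. Given $\mathcal F_{t_{i-1}}$, the variable $d_i$ has mean zero, and $\e^{-d_i}$ has mean $\e^{D_i}$. Hence $\phi(d_i)$ has conditional mean $\e^{D_i}-1$. Since $z^2\wedge|z|\le3\phi(z)$ on $\R$, the martingale differences $d_i':=d_i\1_{\{D_i\le1\}}$ satisfy
\[
\p_\mu\big[(d_i')^2\wedge|d_i'|\big]\le6\,\p_\mu[D_i].
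\]
Split $d_i'$ into its parts on $\{|d_i'|\le1\}$ and $\{|d_i'|>1\}$, and subtract from each part its conditional mean. Apply Doob's inequality in $L^2$ to the first martingale and in $L^1$ to the second. This proves the bound for $(d_i')$. Finally, $\p_\mu(d_i\ne d_i')\le\p_\mu[D_i]$.
\end{proof}

The next lemma is a known consequence of the Stroock--Varopoulos inequality. What matters for us is that the loss in the exponent is quadratic in $\epsilon$.

\begin{lemma}\label{lem:Lr}
Let $\epsilon\in(0,1)$ and $r:=2/(1-\epsilon)$. Then $\|\T_t\1_K\|_r\le\e^{(\lambda+c_0\epsilon^2)t}\|\1_K\|_r$.
\end{lemma}

\begin{proof}
We have $4(r-1)/r^2=1-\epsilon^2$. The Cauchy--Schwarz inequality for $\int_y^xz^{r/2-1}\ud z$ gives $(x-y)(x^{r-1}-y^{r-1})\ge(1-\epsilon^2)(x^{r/2}-y^{r/2})^2$ for $x,y\ge0$. Since $Q_\delta$ is symmetric and sub-Markovian, every bounded integrable $w\ge0$ satisfies
\[
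(w-Q_\delta w,w^{r-1})\ge(1-\epsilon^2)(w^{r/2}-Q_\delta w^{r/2},w^{r/2})\ge(1-\epsilon^2)\big(1-\e^{(\lambda-c_0)\delta}\big)\|w\|_r^r .
\]
Apply this to $w_t:=\exp(t(Q_\delta-I)/\delta)\1_K$. It follows that
\[
\frac{\ud}{\ud t}\log\|w_t\|_r\le-(1-\epsilon^2)\frac{1-\e^{(\lambda-c_0)\delta}}{\delta}.
\]
As $\delta\downarrow0$, $w_t\to Q_t\1_K$ in $L^2$. Fatou's lemma gives $\|Q_t\1_K\|_r\le\e^{-(1-\epsilon^2)(c_0-\lambda)t}\|\1_K\|_r$, which implies the claim.
\end{proof}

\begin{proposition}\label{prop:L2}
There are $c_1,C>0$ such that, for all integers $k\ge1$, all real $t\ge k$ and all $g\in\mathcal B_b^+(E)$,
\[
\p_\mu\big|Z_t(g)-Z_k(S_{t-k}g)\big|\le C\e^{-c_1k}\|g\|_2 .
\]
\end{proposition}

\begin{proof}
Fix $q=1+\epsilon$, where $\epsilon>0$ is so small that $q\le2p/(p+1)$ and $c_0\epsilon\le\lambda/2$. We first show that
\begin{equation}\label{Dq}
\Delta_\delta g\le C(\T_\delta g^2)^{q/2},\qquad0<\delta\le1,\ g\in\mathcal B_b^+(E).
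\end{equation}
Fix $x$ and put $z:=(\T_\delta g^2(x))^{1/2}$. If $z\ge1$ or $z=0$, use $\Delta_\delta g(x)\le\T_\delta g(x)\le Cz$. Otherwise let $\theta:=z^{2/(p+1)}$. By monotonicity of $V_\delta$, \eqref{Delta} and \eqref{psi0},
\[
\Delta_\delta g(x)\le\T_\delta(g-\theta)^+(x)+\Delta_\delta(g\wedge\theta)(x)\le z^2/\theta+C\theta^p\le Cz^q .
\]
This proves \eqref{Dq}.

Let $y>0$. Apply Lemma \ref{lem:max} with $n=1$ and $w_1=y^{-1}\e^{-\lambda(k+\delta)}g$. By \eqref{Dq}, \eqref{dens}, H\"older's inequality and Lemma \ref{lem:Lr},
\begin{align*}
\p_\mu\big(|Z_{k+\delta}(g)-Z_k(S_\delta g)|>y\big)&\le Cy^{-q}\e^{-q\lambda k}\,\|\T_{k+1}\1_K\|_{2/(1-\epsilon)}\,\|\T_\delta g^2\|_1^{q/2}\\
&\le Cy^{-q}\e^{-\epsilon\lambda k/2}\|g\|_2^q .
\end{align*}
Here we used that $\|\T_\delta\|_{1\to1}\le\e^{c_0}$, by symmetry. Since $q>1$, integration in $y$ gives the assertion for $t\le k+1$, with $c_1=\epsilon\lambda/(2q)$. For general $t$, add the increments of $l\mapsto Z_l(S_{t-l}g)$ and use $\|S_{t-l}g\|_2\le\|g\|_2$.
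\end{proof}

\subsection{Continuous time and local survival}

\begin{lemma}\label{lem:cont}
Let $v$ be nonincreasing, with $v(t)\ge ct^{-\alpha}$ for large $t$ and $v(t+1)/v(t)\to1$. Suppose that for each $f\in\cc$ there is a finite random variable $W(f)$ such that $Z_{n\delta}(f)/v(n\delta)\to W(f)$ almost surely, for every $\delta=2^{-j}$. Then, almost surely, $Z_t(f)/v(t)$ converges as $t\to\infty$ for all $f\in\cc$ simultaneously.
\end{lemma}

\begin{proof}
Fix $f\in\cc$ and $\epsilon>0$. By (A4), if $\delta=2^{-j}\le\epsilon$ is small enough, then $|Q_rf-f|\le\epsilon$ for all $r\le\delta$. For $t\in\delta\mathbb N$ and $r\in[t-\delta,t]$, put $g_r:=(Q_{t-r}f-\epsilon)^+$. Since $Q$ is sub-Markovian,
\begin{equation}\label{gr}
(f-2\epsilon)^+\le g_r\le f,\qquad g_r\le\T_{t-r}f,\qquad g_r\le\T_{r'-r}g_{r'}\quad(r\le r'\le t).
\end{equation}
Let $\theta:=\e^{-\lambda't}$, where $2\lambda/(1+p)<\lambda'<\lambda$. Apply Lemma \ref{lem:max} to a dyadic partition $(t_i)$ of $[t-\delta,t]$, with $w_i=\theta g_{t_i}$. By \eqref{Delta} and \eqref{gr}, the resulting bound is at most
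\[
C\int_{t-\delta}^t\mu\big(\T_r\psi_0(\theta\T_{t-r}f)\big)\,\ud r,
\]
whatever the mesh. Write $G=\T_{t-r}f$. For large $t$, the geometric mean of the two bounds in \eqref{psi0} gives $\psi_0(\theta G)\le C\theta^{(1+p)/2}(G+\gamma G)^{1/2}$. Also $\|G+\gamma G\|_1\le C$. By \eqref{dens} and the Cauchy--Schwarz inequality, the last display is at most $C\theta^{(1+p)/2}\e^{\lambda t}$, which is summable over $t\in\delta\mathbb N$.

By \eqref{gr}, $X_{t_i}(g_{t_i})$ is its martingale part plus a nondecreasing sequence. Let the mesh tend to zero, and use the Borel--Cantelli lemma and right continuity. We find that almost surely, for all large $t\in\delta\mathbb N$,
\begin{equation}\label{sandwich}
X_r\big((f-2\epsilon)^+\big)\le X_{r'}(f)+2\e^{\lambda't},\qquad t-\delta\le r\le r'\le t .
\end{equation}
Choose $\zeta\in\cc$ equal to $1$ on the support of $f$. Apply \eqref{sandwich} to $f$ and to $f+2\epsilon\zeta$, with $\delta$ small enough for both. For $r\in[t-\delta,t]$ we get
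\[
\e^{-\lambda\delta}Z_{t-\delta}(f-2\epsilon\zeta)-o(v(t))\le Z_r(f)\le\e^{\lambda\delta}Z_t(f+2\epsilon\zeta)+o(v(t)).
\]
Divide by $v(r)$, let $r\to\infty$, and then let $\epsilon\downarrow0$. This gives $Z_r(f)/v(r)\to W(f)$ almost surely. The simultaneous statement follows by approximation from a countable family of test functions that contains a cutoff function for each compact set.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $h$ be invariant, with $\mu(h)<\infty$ and $\p_\mu(W^h>0)>0$. Then $W^h>0$ almost surely on $\mathcal S$.
\end{lemma}

\begin{proof}
The functions $V_n(\e^{-\lambda n}h)\le h$ decrease to some $w$, and $\p_\nu[\e^{-W^h}]=\e^{-\nu(w)}$ whenever $\nu(h)<\infty$. By the Markov property, $\p_\mu[\e^{-X_1(w)}]=\p_\mu[\exp(-\e^\lambda W^h)]<1$. So \eqref{dens} shows that $w$ is bounded away from zero on a relatively compact set $B$ with $m(B)>0$. Let $K'\supset B$ be compact. For small $\theta>0$, (A2), \eqref{Delta} and \eqref{psi0} give
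\[
V_1w\ge V_1(\theta\1_B)\ge c_{K'}m(B)\theta-C\theta^p=:c'>0\qquad\text{on }K'.
\]
Hence, for rational $t$,
\[
\p_\mu(W^h=0\mid\mathcal F_t)\le\p_\mu\big[\e^{-X_{t+1}(w)}\mid\mathcal F_t\big]\le\e^{-c'X_t(K')}.
\]
On $\{W^h=0\}$ the left side tends to $1$ almost surely, so $X_t(K')\to0$ along the rationals. By right continuity, $\mathcal S$ does not occur.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Renewal structure of the mean semigroup}\label{sec:renewal}

In this subsection and the next, $U(\infty)=\infty$. Put $\chi:=(c_K\e^{-\lambda})^{1/2}\1_K$ and
\[
Ng:=S_1g-(\chi,g)\chi .
\]
By (A2), $N$ is a nonnegative kernel. It is symmetric and dominated by $S_1$, hence a contraction on $L^2(E,m)$. The kernel $g\mapsto(\chi,g)\chi$ is also dominated by $S_1$, so $\|\chi\|_2\le1$. Define
\[
u_0:=1,\qquad u_t:=(\chi,S_{t-1}\chi)\quad(t\ge1),\qquad U_n:=\sum_{i=0}^nu_i,\qquad F_n:=(\chi,N^{n-1}\chi).
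\]
Then $u_t\asymp u(t)$ and $U_n\asymp U(n)$. The function $u_t$ is at most $1$, and it is nonincreasing and log-convex on $[1,\infty)$. Iterating $S_n\chi=u_n\chi+NS_{n-1}\chi$ gives
\begin{equation}\label{first}
S_n\chi=\sum_{i=0}^{L-1}u_{n-i}N^i\chi+N^LS_{n-L}\chi,\qquad1\le L\le n .
\end{equation}
In particular $u_n=\sum_{i=1}^nF_iu_{n-i}$. Since $(u_n)$ is bounded and not summable, $\sum_nF_n=1$. Thus $(u_n)$ is the renewal sequence of the probability distribution $(F_n)$.

\begin{proof}[Proof of Proposition \ref{prop:h}]
Let $h:=\sum_{i\ge0}N^i\chi$. Then $(\chi,h)=1$ and $S_1h=Nh+\chi=h$.

Now let $h'\ge0$ be any solution of $S_1h'=h'$. Iterating $h'=(\chi,h')\chi+Nh'$ gives $h'\ge(\chi,h')h$. Suppose that $(\chi,h')<\infty$. By (A2), $S_1\chi$ is bounded away from zero on compact sets, and $(S_1\chi,h')=(\chi,h')$. So $h'$ is locally integrable, and by (A2) it is locally bounded. In particular $h$ is locally bounded, and $h\ge S_1\chi>0$. The function $d:=h'-(\chi,h')h\ge0$ satisfies $(S_1\chi,d)=0$. Hence $d=0$ almost everywhere, and $d=S_1d=0$ everywhere. This proves uniqueness.

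Finally, take $h'=S_th$ and $c(t):=(\chi,S_th)$. For an integer $n>t$ we have $h\ge c(t)S_{n-t}h$ and $S_{n-t}h\not\equiv0$, so $c(t)<\infty$. Therefore $S_th=c(t)h$. The function $c$ is measurable and multiplicative, with $c(1)=1$. Hence $c\equiv1$.
\end{proof}

We keep the normalization $(\chi,h)=1$. Note that $h-N^nh=\sum_{i<n}N^i\chi$. For $g\in\mathcal B^+(E)$, define
\[
|g|_*:=\sup_{r\ge0}\,(\chi,N^rg).
\]
By (A2) and the identity $S_2\chi=u_2\chi+u_1N\chi+N^2\chi$, we have
\begin{equation}\label{star1}
S_1N^rg\le C|g|_*\quad\text{on }K,\qquad r\ge0 .
\end{equation}
Let $\sigma:=\mu+\1_Km$, a finite measure. By \eqref{dens} and (A2),
\begin{equation}\label{sigma}
\1_K\cdot\mu S_l\le Cu_l\,\sigma,\qquad l=0,1,2,\dots
\end{equation}
Decomposing at the last visit to $K$ before time $k$ gives $\mu S_k=\sum_{l<k}\mu S_l\1_KS_1(\1_{K^c}S_1)^{k-l-1}$. Since $\1_{K^c}S_1\le N$, the last two bounds yield
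\begin{equation}\label{star2}
\mu(S_kg)\le CU_k|g|_*,\qquad k\ge1 .
\end{equation}

\begin{lemma}\label{lem:tail}
For $L\ge1$, we have $|N^Lh|_*\le1/U_L$ and $\|N^L\chi\|_2\le2\sqrt{u_L}/U_L$.
\end{lemma}

\begin{proof}
The sequence $\bar F_n:=(\chi,N^nh)=\sum_{i>n}F_i$ is nonincreasing, and $\sum_{i=0}^Lu_i\bar F_{L-i}=1$. This gives the first bound.

For the second, note that $F_{2i+1}=\|N^i\chi\|_2^2$ is nonincreasing in $i$. Decompose the event of a renewal at time $2L+1$ according to the renewal interval that contains $L+\frac12$. Keeping only some of the terms, we get
\[
u_L\ge u_{2L+1}\ge\sum_{\substack{0\le i,j\le L\\ i,j\text{ even}}}u_iF_{2L+1-i-j}u_j\ge F_{2L+1}(U_L/2)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:approx}
Let $T\ge8$, and let $L$ be an integer with $1\le L\le T/8$. There is $g_{T,L}\in\mathcal B^+(E)$ such that
\[
|g_{T,L}|_*\le\frac C{U_L}\Big(\frac{u_L}{u_{3T/2}}\Big)^{1/2}
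\]
and, for all integers $n\in[T,3T/2]$,
\[
\Big|\frac{S_n\chi}{u_n}-h\Big|\le\Big[\Big(\frac{u_{n/2}}{u_n}\Big)^{2L/n}-1\Big]h+g_{T,L}.
\]
\end{lemma}

\begin{proof}
Let $G$ be the maximum of $S_i\chi$ over the integers $i\in[7T/8,3T/2]$. For these $i$, the spectral theorem gives $\|S_{i+1}\chi-S_i\chi\|_2\le CT^{-1}\|S_{3T/4}\chi\|_2$. Summing over $i$, we obtain
\[
\|G\|_2\le C\|S_{3T/4}\chi\|_2\le C\sqrt{u_{3T/2}}.
\]
Put $g_{T,L}:=N^Lh+N^LG/u_{3T/2}$. Since $N$ is a symmetric contraction, $|N^LG|_*\le\|N^L\chi\|_2\|G\|_2$. The first claim now follows from Lemma \ref{lem:tail}. The second follows from \eqref{first}, because log-convexity gives
\begin{equation}\label{logconv}
1\le u_{n-i}/u_n\le(u_{n/2}/u_n)^{2i/n},\qquad0\le i\le n/2.\qedhere
\end{equation}
\end{proof}

\subsection{Proofs of Theorems \ref{thm:wlln} and \ref{thm:slln}}

Each of the hypotheses (a) and (b) implies \eqref{test}, and \eqref{test} implies \eqref{weaktest} because $u$ is bounded. We may therefore assume \eqref{weaktest}, together with either doubling or (b). The plan is as follows.
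\begin{itemize}
\item[(i)] We show that the martingale $Z_k(h)$ converges in $L^1$ (Lemma \ref{lem:UI}).
\item[(ii)] We reduce all test functions to $\chi$ (Lemma \ref{lem:orey}).
\item[(iii)] We compare $Z_n(\chi)/u_n$ with $Z_k(h)$ for $k$ of order $\log n$. The main error term is $Z_k(g_{T,L})$. It is controlled by \eqref{star2} for the weak law and by Lemma \ref{lem:key} for the strong law.
\end{itemize}
We write $W:=W^h$. In both cases $u_n\ge cn^{-\beta}$ for some $\beta>0$. Hence \eqref{logconv} shows that $u_{n-k}/u_n\to1$ whenever $k=O(\log n)$. For each $\epsilon\in(0,1)$ we also have
\begin{equation}\label{eps}
\int_0^\infty\frac{u(t)}{U(\e^{\epsilon t})}\,\ud t<\infty,\qquad\lim_{t\to\infty}\frac{U(t)}{U(\e^{\epsilon t})}=0 .
\end{equation}
The first statement follows from \eqref{weaktest} by scaling, as $u$ is nonincreasing. For the second, note that $(U(t)-U(t_0))/U(\e^{\epsilon t})$ is at most the part of the integral over $[t_0,\infty)$, and that $U(\infty)=\infty$.

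\begin{lemma}\label{lem:UI}
We have $\p_\mu[W]=\mu(h)$. Hence $Z_k(h)\to W$ in $L^1(\p_\mu)$.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<c_1\wedge1$, and let $n_k:=\lceil\e^{\epsilon k}\rceil$ and $h_k:=\sum_{i<n_k}N^i\chi$. Then $h_k\le h$ is bounded, $\|h_k\|_2\le n_k$, and
\[
S_1h_{k+1}=Nh_{k+1}+(1-\bar F_{n_{k+1}})\chi\ge h_k-\chi/U_{n_k}.
\]
Therefore $Z_{k+1}(h_{k+1})\ge Z_k(h_k)-e_k$, where
\[
e_k:=Z_k(\chi)/U_{n_k}+|Z_{k+1}(h_{k+1})-Z_k(S_1h_{k+1})|.
\]
By \eqref{sigma}, \eqref{eps} and Proposition \ref{prop:L2}, $\sum_k\p_\mu[e_k]<\infty$. Since $W\ge Z_k(h_k)-\sum_{l\ge k}e_l$, it suffices to show that $\mu(S_kh_k)\to\mu(h)$. By \eqref{star2}, Lemma \ref{lem:tail} and \eqref{eps},
\[
\mu(h)-\mu(S_kh_k)=\mu(S_kN^{n_k}h)\le CU_k/U_{n_k}\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:orey}
If $Z_n(\chi)/u_n\to W$ in $L^1(\p_\mu)$ along the integers, then $Z_t(f)/u_t\to(f,h)W$ in $L^1(\p_\mu)$ for each $f\in\cc$. If the first convergence holds almost surely, then almost surely the second holds for all $f\in\cc$.
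\end{lemma}

\begin{proof}
Let $g\in\mathcal B_b^+(E)\cap L^2(E,m)$ and $J\ge1$. Applying Proposition \ref{prop:L2} $J$ times gives, for $n>J$,
\begin{equation}\label{last}
Z_n(g)=\sum_{i<J}(N^i\chi,g)Z_{n-1-i}(\chi)+Z_{n-J}(N^Jg)+e_n,\qquad\p_\mu|e_n|\le C_J\e^{-c_1n}\|g\|_2 .
\end{equation}
Thus $e_n/u_n\to0$ almost surely and in $L^1$.

Take first $g_*:=S_2\chi$, for which $(g_*,h)=1$. Proposition \ref{prop:L2} compares $Z_n(g_*)$ with $Z_{n+2}(\chi)$, so $Z_n(g_*)/u_n\to W$ in the assumed mode. Then \eqref{last} gives
\[
Z_{n-J}(N^Jg_*)/u_n\to(N^Jh,g_*)W,
\]
and $(N^Jh,g_*)\to0$ as $J\to\infty$. If $0\le g\le Mg_*$, then $Z_{n-J}(N^Jg)\le MZ_{n-J}(N^Jg_*)$. Letting $n\to\infty$ and then $J\to\infty$ in \eqref{last}, we get $Z_n(g)/u_n\to(g,h)W$. In the $L^1$ case the convergence is uniform over such $g$.

Let $f\in\cc$. By (A2), there is $M$ with $f\le MS_{2-r}\chi$ for all $r\in[0,1]$. Hence $S_rf\le Mg_*$. Moreover, $(S_rf,h)=(f,h)$ and $\p_\mu|Z_{n+r}(f)-Z_n(S_rf)|\le C\e^{-c_1n}$. This proves the $L^1$ statement. It also proves the almost sure statement along each lattice $2^{-j}\mathbb N$, and Lemma \ref{lem:cont} completes the proof.
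\end{proof}

We now choose the parameter $L$ in Lemma \ref{lem:approx}. Fix $\epsilon\in(0,1/8)$. In the doubling case take $L:=\lfloor\epsilon T\rfloor$, and in case (b) take $L:=\lfloor T/\log^2T\rfloor$. Write $g_T:=g_{T,L}$. For large $T$ we have
\begin{equation}\label{gT}
|g_T|_*\le\frac{C_\epsilon}{U(T)}\quad\text{in the doubling case},\qquad|g_T|_*\le CT^{\alpha-1}\log^2T\quad\text{in case (b)}.
\end{equation}
The second bound uses $U_L\ge L(u_Lu_{3T/2})^{1/2}$. In both cases the square bracket in Lemma \ref{lem:approx} is at most $C\epsilon$ for large $T$, with $C$ independent of $\epsilon$. Consequently, for integers $n\in[5T/4,3T/2]$ and $1\le k\le T/4$,
\begin{equation}\label{master}
\Big|\frac{Z_n(\chi)}{u_{n-k}}-Z_k(h)\Big|\le\frac{|Z_n(\chi)-Z_k(S_{n-k}\chi)|}{u_n}+C\epsilon Z_k(h)+Z_k(g_T).
\end{equation}
By Proposition \ref{prop:L2}, we can fix $A>1$ so large that the first term on the right has expectation at most $Cn^{-2}$ whenever $k\ge A\log T$.

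\begin{proof}[Proof of Theorem \ref{thm:wlln}]
The argument covers case (b) as well. Take $T=2n/3$ and $k=\lceil A\log T\rceil$ in \eqref{master}. By \eqref{star2}, \eqref{gT} and \eqref{eps},
\[
\p_\mu[Z_k(g_T)]\le CU_k|g_T|_*\to0 .
\]
Since $\epsilon$ is arbitrary, Lemma \ref{lem:UI} gives $Z_n(\chi)/u_n\to W$ in $L^1$. By Lemma \ref{lem:orey}, $Z_t(f)/u_t\to(f,h)W$ in $L^1$. Taking expectations,
\begin{equation}\label{mean}
\mu(S_tf)/u_t\to(f,h)\mu(h).
\end{equation}
This proves \eqref{lln} in $L^1$ and the ratio limit for the means. Passing to an almost surely convergent subsequence shows that $\mathcal S$ occurs almost surely on $\{W>0\}$. The converse is Lemma \ref{lem:pos}.
\end{proof}

The bound \eqref{star2} contains the factor $U_k$, which makes it too weak for a Borel--Cantelli argument under \eqref{test}. The next lemma removes this factor. The idea is that a unit of mass leaving $K$ at time $l$ carries the weight $\e^{-\lambda l}$. A family of a given size therefore makes a contribution of order one for only a bounded number of departure times. In the proof this appears as a telescoping sum.

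\begin{lemma}\label{lem:key}
Let $g_j\in\mathcal B^+(E)$ and let $k_j\ge1$ be integers, with $\sum_j|g_j|_*<\infty$ and $k_j|g_j|_*\to0$. Then there are deterministic integers $k_j'\in(k_j,2k_j]$ such that $Z_{k_j'}(g_j)\to0$, $\p_\mu$-almost surely.
\end{lemma}

\begin{proof}
Fix $j$, and write $g=g_j$ and $\rho:=\e^\lambda$. Define $\bar Vf:=\1_{K^c}V_1f$, so that $\bar Vf\le\rho Nf$. For integers $r\ge0$ and $l\ge-1$, put
\[
B_{r,l}:=\rho^l\,\1_K\,V_1\bar V^r(\rho^{-l-r-1}g).
\]
By \eqref{concave} and \eqref{star1},
\begin{equation}\label{B}
0\le B_{r,l-1}\le B_{r,l}\le\1_KS_1N^rg\le C|g|_*\1_K,\qquad l\ge0.
\end{equation}

\emph{Step 1: two exponential martingales.} For $k\ge1$ and $i\in\{0,1\}$, let
\[
A_k^{(i)}:=\sum_{l=0}^{k-1}Z_l(B_{k-l-1,\,l-i}).
\]
Put $v_l:=\bar V^{k-l}(\rho^{i-k}g)$ for $0\le l\le k$. For $l<k$ we have $V_1v_{l+1}=v_l+\rho^{i-l}B_{k-l-1,\,l-i}$. By the Markov property,
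\[
M_n^{(i)}:=\exp\Big(-X_n(v_n)+\rho^i\sum_{l=0}^{n-1}Z_l(B_{k-l-1,\,l-i})\Big),\qquad0\le n\le k,
\]
is a martingale. It starts at $1$, because $v_0$ vanishes on $K$. Its final value is
\[
M_k^{(i)}=\exp\big(\rho^i(A_k^{(i)}-Z_k(g))\big).
\]
By \eqref{concave}, $V_1(v+\theta f)\le V_1v+\theta\T_1f$. Differentiating the Laplace functional at $\theta=0$ gives
\[
\p_\nu\big[\e^{-X_1(v)}X_1(f)\big]\le\e^{-\nu(V_1v)}\nu(\T_1f).
\]
By induction on $l$, it follows that
\begin{equation}\label{tilt}
\p_\mu\big[M_k^{(0)}Z_l(f)\big]=\p_\mu\big[M_l^{(0)}Z_l(f)\big]\le\mu(S_lf),\qquad l\le k,\ f\in\mathcal B_b^+(E).
\end{equation}

\emph{Step 2: comparison.} Let $\Gamma_k:=A_k^{(0)}-A_k^{(1)}\ge0$ and $\Xi_k:=\exp(A_k^{(1)}-Z_k(g))$. Then $\Xi_k^\rho=M_k^{(1)}$ and $\Xi_k=M_k^{(0)}\e^{-\Gamma_k}$. Hence $\p_\mu[\Xi_k^\rho]=1$, while \eqref{B} and \eqref{tilt} give $\p_\mu[\Xi_k]\ge1-\p_\mu[\Gamma_k]$. With $\Lambda(x):=x^\rho-1-\rho(x-1)$, we obtain
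\begin{equation}\label{Lambda}
\p_\mu[\Lambda(\Xi_k)]\le\rho\,\p_\mu[\Gamma_k].
\end{equation}

\emph{Step 3: choice of the time.} By \eqref{sigma} and \eqref{B},
\[
\sum_{k=k_j+1}^{2k_j}\p_\mu[\Gamma_k]\le C\sum_{r=0}^{2k_j-1}\sum_{l=0}^\infty\sigma(B_{r,l}-B_{r,l-1})\le Ck_j|g_j|_* ,
\]
since the inner sum telescopes. So there is $k=k_j'\in(k_j,2k_j]$ with $\p_\mu[\Gamma_k]\le C|g_j|_*$. Write $\Xi(j)$ and $A(j)$ for the corresponding $\Xi_k$ and $A_k^{(1)}$.

By \eqref{Lambda}, $\sum_j\Lambda(\Xi(j))<\infty$ almost surely. The function $\Lambda$ is nonnegative and strictly convex, and it vanishes only at $1$. Hence $\Xi(j)\to1$. On the other hand, $\1_K\le Ch$, so \eqref{B} gives
\[
A(j)\le Ck_j|g_j|_*\sup_lZ_l(h)\to0\qquad\text{almost surely}.
\]
Therefore $Z_{k_j'}(g_j)=A(j)-\log\Xi(j)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slln}]
For large $j$, let $T_j:=(6/5)^j$, $k_j:=\lceil A\log T_j\rceil$ and $g_j:=g_{T_j}$. In case (a), the sequence $1/U(T_j)$ is nonincreasing and, by \eqref{test}, summable. Hence $j/U(T_j)\to0$. So \eqref{gT} shows that Lemma \ref{lem:key} applies. In case (b) this is immediate from \eqref{gT}.

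The intervals $[5T_j/4,3T_j/2)$ partition a half-line. For $n$ in the $j$th interval, use \eqref{master} with $k=k_j'$. The first term on the right tends to zero almost surely, because its expectations are summable in $n$. The third tends to zero by Lemma \ref{lem:key}. Thus
\[
\limsup_{n\to\infty}|Z_n(\chi)/u_n-W|\le C\epsilon W\qquad\text{almost surely}.
\]
Let $\epsilon\downarrow0$ along a sequence. The theorem now follows from Lemma \ref{lem:orey} and \eqref{mean}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

We build the process on a star with centre $0$. Mass that reaches a leaf stays there for a long time, and a single early arrival at a suitable leaf later dominates the mass at the centre.

\emph{Step 1: a chain with the given profile.} The divergence of the integral forces $v(\infty)=0$. Let $w_j:=(v(2^j)-v(2^{j+1}))/v(1)$ for $j\ge0$, and put
\[
u(t):=\sum_{j\ge0}w_j\exp(-2^{-j}t),\qquad U(t):=\int_0^tu(s)\,\ud s .
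\]
Then $u(0)=1$. For $t\in[2^i,2^{i+1})$, the terms with $j\ge i$ have a sum comparable to $v(2^i)$. By doubling, the others contribute at most $Cv(2^i)$. So $u\asymp v$. In particular $u$ is doubling and $\sum_j1/U(2^j)=\infty$.

The Laplace transform $\hat u(z)=\sum_jw_j/(z+2^{-j})$ is a Stieltjes function. Its reciprocal $\Phi:=1/\hat u$ is therefore a complete Bernstein function \cite[Theorems 6.2 and 7.3]{SSV}. That is, $\Phi(z)=\kappa+\kappa'z+\int_{(0,\infty)}\frac z{z+x}\pi(\ud x)$ for some $\kappa,\kappa'\ge0$ and some measure $\pi$. Here $\Phi$ is meromorphic off $0$, with one pole between any two consecutive poles of $\hat u$ and no others. Also $\Phi(z)-z\to D:=\sum_j2^{-j}w_j$ as $z\to\infty$. Consequently
\[
\Phi(z)=z+\kappa+\sum_{i\ge1}\frac{p_iz}{z+\epsilon_i},\qquad p_i>0,\quad0<\epsilon_i\le2^{1-i},\quad\kappa+\sum_ip_i=D .
\]
Consider the Markov chain that jumps from $0$ to $i$ at rate $p_i$, jumps from $i$ to $0$ at rate $\epsilon_i$, and is killed at $0$ at rate $\kappa$. Its return probability to $0$ has Laplace transform $1/\Phi$, so it equals $u$.

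Put $R:=U/u$. This function is nondecreasing, and it satisfies $R(t)\ge t$ and $R(2t)\le CR(t)$. Let
\[
T_i:=1/\epsilon_i,\qquad q_i:=p_i\epsilon_iR(T_i).
\]
The backward equation reads $\sum_ip_i\epsilon_i\int_0^t\e^{-\epsilon_is}u(t-s)\,\ud s=u'(t)+Du(t)\le Du(t)$. Taking $t=T_i$ shows that $q_i\le\e D$.

\emph{Step 2: $\sum_iq_i=\infty$.} Let $F(t):=\sum_ip_i\epsilon_i\e^{-\epsilon_it}$. Then $\Phi'$ is the Laplace transform of the measure $\varpi:=\delta_0+tF(t)\,\ud t$. The identity $-\hat u'=\Phi'\hat u^2$ says that $tu(t)=(\varpi*u*u)(t)$. In this convolution one of the three variables is at least $t/3$. Hence
\[
tu(t)\le tF(t/3)U(t)^2+2u(t/3)U(t)\,\varpi([0,t]).
\]
Since $u$ is nonincreasing,
\[
\varpi([0,t])\le\e\,\Phi'(1/t)=\e\,\frac{|\hat u'(1/t)|}{\hat u(1/t)^2}\le\frac C{U(t)^2}\int_0^tsu(s)\,\ud s .
\]
Divide the previous inequality by $tu(t)U(t)$ and use doubling. This gives
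\begin{equation}\label{Flow}
F(t/3)R(t)\ge\frac1{U(t)}-C\vartheta(t),\qquad\vartheta(t):=\frac1{tU(t)^2}\int_0^tsu(s)\,\ud s .
\end{equation}
By Fubini's theorem, $\sum_{j\ge1}\vartheta(2^j)\le C+2\int_1^\infty u(s)U(s)^{-2}\ud s<\infty$.

Let $d_j:=1-R(2^{j-1})/R(2^j)\in[0,1]$. Then $d_j\ge c\log(R(2^j)/R(2^{j-1}))$, so $\sum_{j\le J}d_j\ge cJ-C$. Summation by parts gives $\sum_jd_j/U(2^j)=\infty$. Multiply \eqref{Flow} at $t=2^j$ by $d_j$ and sum over $j$. We obtain
\[
\infty=\sum_ip_i\epsilon_i\sum_{j\ge1}\e^{-\epsilon_i2^j/3}\big(R(2^j)-R(2^{j-1})\big)\le C\sum_ip_i\epsilon_iR(T_i).
\]
In the last step, the terms with $2^j\le T_i$ telescope, and the others are bounded using $R(2t)\le CR(t)$.

\emph{Step 3: the superprocess.} Split $\{1,2,\dots\}$ into consecutive finite blocks $I_1,I_2,\dots$ such that
\[
\e^{\lambda n/2}\le\sum_{i\in I_n}q_i\le\e^{\lambda n/2}+\e D .
\]
For $i\in I_n$, put
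\[
r_i:=\frac{q_i}{n\e^{\lambda n}},\qquad y_i:=\frac{n\e^{\lambda n}}{R(T_i)} .
\]
Then $r_iy_i=p_i\epsilon_i$ and $\sum_ir_i<\infty$. Moreover $\sup_iy_i<\infty$, because $y_i\le n\e^{\lambda n}2^{1-i}$, and $i\ge|I_{n-1}|\ge c\,\e^{\lambda n/2}$ for $n\ge2$. Let $P_t$ be the identity, let $m(\{0\}):=1$ and $m(\{i\}):=r_i/y_i$, and define
\[
\psi(0,f):=(D-\lambda)f(0)+\sum_{i\ge1}r_i\big(\e^{-f(i)}-1\big),\qquad\psi(i,f):=(\epsilon_i-\lambda)f(i)-y_if(0).
\]
Conditions (A1)--(A4) hold. Conjugate the generator of $\e^{-\lambda t}\T_t$ by the function equal to $1$ at $0$ and to $y_i/\epsilon_i$ at $i$. The result is the generator of the chain in Step 1. So the matrix $S_t=\e^{-\lambda t}\T_t$ satisfies
\begin{equation}\label{Sio}
S_t(0,0)=u(t),\qquad S_t(i,0)=y_i\int_0^t\e^{-\epsilon_is}u(t-s)\,\ud s\le Ct .
\end{equation}
For an irreducible symmetric semigroup, the top of the spectrum is the exponential growth rate of any diagonal entry. Hence the process has growth rate $\lambda$ and profile $u$.

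Write $X_t(i)$ for $X_t(\{i\})$. For $i\ge1$, this coordinate jumps by $+1$ at rate $r_iX_t(0)$. Between jumps it grows deterministically at exponential rate $\lambda-\epsilon_i\ge-1$.

\emph{Step 4: early arrivals.} For $i\in I_n$, let $G_i$ be the event that $X(i)$ jumps during $(n,n+1]$. The total number of such jumps, over all $i$, has compensator
\[
\sum_{n\ge1}\Big(\sum_{i\in I_n}r_i\Big)\int_n^{n+1}X_s(0)\,\ud s\ge\sum_{n\ge1}\frac{\e^{-\lambda n/2}}n\int_n^{n+1}X_s(0)\,\ud s .
\]
This is infinite on the event $\Omega_+:=\{\liminf_tZ_t(0)/u(t)>0\}$. By L\'evy's extension of the Borel--Cantelli lemma, infinitely many $G_i$ occur almost surely on $\Omega_+$.

Fix $i\in I_n$, and write $T=T_i$ and $M:=\e^{\lambda T-2}$. On $G_i$ we have $X_{n+1+T}(i)\ge M$. By \eqref{Sio}, under $\p_{M\delta_i}$ the variable $Z_T(0)$ has mean
\[
MS_T(i,0)\ge\e^{-1}My_iU(T)=\e^{-1}Mn\e^{\lambda n}u(T)
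\]
and variance
\[
M\int_0^T\e^{-\lambda s}S_s(i,0)\sum_{j\ge1}r_jS_{T-s}(j,0)^2\,\ud s\le CMT^3 .
\]
Put $t_i:=n+1+2T_i$, and note that $u(T_i)\ge u(t_i)$. Use the Markov property at time $n+1+T$, the branching property and Chebyshev's inequality. For a constant $c>0$ independent of $i$, we get
\[
\p_{\delta_0}\big(G_i,\ Z_{t_i}(0)<c\,n\,u(t_i)\big)\le CT_i^3\,\e^{-\lambda T_i}\,u(T_i)^{-2}.
\]
The right side is summable in $i$, since $T_i\ge2^{i-1}$ and $u$ is doubling. Hence, almost surely on $\Omega_+$, we have $Z_{t_i}(0)/u(t_i)\ge cn$ for infinitely many $i$. So $\limsup_tZ_t(0)/u(t)=\infty$ almost surely on $\Omega_+$, which is the assertion.\qed

\subsection{Proof of Theorem \ref{thm:transient}}

Fix $f\in\cc$, and write $h=h_f$ and $R=R_f$. Let $t=\e^{\epsilon k}$ with $0<\alpha\epsilon<c_1$, and put $g:=S_tf/v(t)$. Then $\|g\|_2\le C\e^{\alpha\epsilon k}$. By Proposition \ref{prop:L2} and \eqref{rate},
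\begin{align*}
\p_\mu|Z_{k+1}(h)-Z_k(h)|&\le\p_\mu|Z_{k+1}(g)-Z_k(S_1g)|+2\mu(S_{k+1}|g-h|)\\
&\le C\e^{(\alpha\epsilon-c_1)k}+\e^{-\kappa\epsilon k+o(k)} .
\end{align*}
Thus $Z_k(h)\to W^h$ in $L^1$.

Now let $t$ be large and $k:=\lceil A\log t\rceil$, where $A:=(\alpha+2)/c_1$. Then
\[
\Big|\frac{Z_t(f)}{v(t-k)}-Z_k(h)\Big|\le\frac{|Z_t(f)-Z_k(S_{t-k}f)|}{v(t)}+(t-k)^{-\kappa}Z_k(R).
\]
The first term has expectation at most $Ct^{-2}$. It therefore tends to zero in $L^1$, and almost surely along every lattice. By \eqref{rate}, $\e^{-\epsilon'k}Z_k(R)\to0$ almost surely and in $L^1$ for every $\epsilon'>0$. So the second term tends to zero in both senses. As in \eqref{logconv}, $v(t-k)/v(t)\to1$.

It follows that $Z_t(f)/v(t)\to W^h$ in $L^1$, and also almost surely by Lemma \ref{lem:cont}. Taking expectations gives $\mu(S_tf)/v(t)\to\mu(h)$, and \eqref{lln} follows. Finally, $X_t(f)\to\infty$ on $\{W^h>0\}$, so this event is contained in $\mathcal S$ up to a null set. Lemma \ref{lem:pos} gives the reverse inclusion.\qed

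\end{document}
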